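# Repeated balls-into-bins on regular graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Place a bounded number of balls on each vertex of an $n$-vertex regular graph. In every round, each nonempty vertex sends one ball to a random neighbour. Becchetti, Clementi, Natale, Pasquale and Posta conjectured in 2015 that the maximum load stays logarithmic for a long period. The best general bound was of order $\sqrt t$ after $t$ rounds. We prove a polylogarithmic bound, independent of $t$, on every connected regular graph. We prove the conjectured bound $O(\log n)$ on the ring, the case they singled out. After a polylogarithmic initial period, we also prove it on all expanders, on hypercubes, and on all graphs of sufficiently large polylogarithmic degree.

## 1. Introduction

Fix a connected simple $d$-regular graph with vertex set $V$, where $|V|=n$. In each round of the *repeated balls-into-bins process*, every nonempty vertex sends one ball to an independent uniform neighbour. Let $X_t(v)$ be the load of $v$ after $t$ rounds. This models parallel random walks in a gossip network where a message carries one token.

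### Previous results

- Berenbrink, Czyzowicz, Elsässer and Gąsieniec [4] analysed $O(n/\log n)$ tokens for $O(\log n)$ rounds on the complete graph. Elsässer and Kaaser [9] did so on random graphs.
- With one ball per vertex on any regular graph, Becchetti, Clementi, Natale, Pasquale and Silvestri [3] bounded the load after $t$ rounds by $\sqrt t$, up to logarithmic factors.
- On the complete graph with loops, Becchetti, Clementi, Natale, Pasquale and Posta [2] proved an $O(\log n)$ bound for any polynomial period. Los and Sauerwald [12] obtained the tight order $\Theta((m/n)\log n)$ for $n\le m\le \mathrm{poly}(n)$ balls.

Section 4 of [2] states: "We conjecture that the maximum load remains logarithmic for a long period in any regular graph." It adds that controlling the positions of the empty vertices seems far from trivial "even on simple topologies such as rings". To my knowledge, the bound of [3] has remained the best one for general regular graphs, for rings and for expanders. The product-form theory of Jackson networks does not apply, because updates are synchronous.

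### New results

Fix integers $r,a\ge1$ and suppose $X_0(v)\le r$ for all $v$. Each bound below holds at any given time $t$ with probability at least $1-n^{-a}$. It therefore holds throughout any period of polynomial length. Implied constants depend only on $r$ and $a$, and in Theorem 3 also on $A$.

**Theorem 1 (all regular graphs).** For every $t\ge0$, $\max_vX_t(v)=O(\log^{7/2}n)$. For $t\ge\log^8n$, $\max_vX_t(v)=O(\log^3n)$.

**Theorem 2 (the ring).** On the $n$-cycle, $\max_vX_t(v)=O(\log n)$ for every $t\ge0$.

**Theorem 3 (expanders and high-dimensional graphs).** Let $P$ be the transition matrix of simple random walk. Suppose that
$$\sum_{0\le l\le\log^7n}(l+1)^2P^l(v,v)\le A\qquad\text{for all }v.$$
Then $\max_vX_t(v)=O(\log n)$ for every $t\ge\log^8n$.

The process is also self-stabilizing. From **any** configuration of at most $rn$ balls, the bounds $O(\log^3n)$, $O(\log n)$ and $O(\log n)$ of the three theorems hold for all $t\ge n^7$.

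Theorem 3 applies with bounded $A$ to the following graphs.

- Expanders of any degree. Use $P^{2l+1}(v,v)\le P^{2l}(v,v)\le2\big(\tfrac{I+P}2\big)^{2l}(v,v)$.
- All graphs with $d\ge\log^{21}n$. Use $P^l(v,v)\le1/d$ for $l\ge1$.
- Hypercubes, where $P^l(v,v)=O(d^{-21})$ for $l\ge42$.
- Tori $(\mathbb Z/s\mathbb Z)^D$ of fixed dimension $D\ge7$.

Under first-in-first-out service, Theorem 1 shows that every token makes at least $\lfloor t/O(\log^{7/2}n)\rfloor$ moves in $t\le\mathrm{poly}(n)$ rounds. The earlier guarantee was about $\sqrt t$.

I do not prove the exponent $1$ for every regular graph. On the two-dimensional torus, for example, only Theorem 1 applies.

### Method

The starting point is the observation of Elsässer and Kaaser [9, §3.2] that queued random walks are dependent in their *steps* but independent in their *moves*. Queueing changes a token's clock and leaves its route a simple random walk. We apply this to the tokens by which two coupled systems differ, the second-class particles of [11]. This gives two estimates that need no control of the clocks:

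1. Departure counts satisfy a Gaussian concentration bound (§3).
2. A system is quickly dominated by a slightly denser one (§§4–5).

We alternate these estimates on decreasing time scales. The proof also draws on the entropy method [5], instruction stacks [8], the potential-function approach to meeting times [7], the particle–hole model [6], and multiscale sprinkling as in [1].

## 2. Preliminaries

Throughout, $n$ is large, $\ell=\log n$ and $K=a+100$. Put $L=I-P$, and let $e_v$ denote the unit vectors. Vector inequalities are coordinatewise, and scalars stand for constant vectors.

The *instructions* $\omega_t(u)$ are independent uniform neighbours of $u$. If $u$ is served between times $t$ and $t+1$, it sends a ball to $\omega_t(u)$ and we put $\eta_t(u)=1$. Otherwise $\eta_t(u)=0$. The *ordinary* process serves every nonempty vertex. A *delayed* process serves a subset of them, chosen without knowledge of current or future instructions. In both cases
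$$X_t=X_0-LN_t+M_t,\tag{1}$$
where
$$N_t=\sum_{s<t}\eta_s,\qquad M_t=\sum_{s<t}\sum_u\eta_s(u)\,(e_{\omega_s(u)}-Pe_u).$$
Thus $N_t$ counts departures, and $M_t$ is a martingale for the natural filtration $(\mathcal F_t)$.

Let $G_T=(L+I/T)^{-1}=\sum_{k\ge0}(1+1/T)^{-k-1}P^k$. This matrix is symmetric and nonnegative, with row sums $T$. For integers $T\ge1$,
$$I=LG_T+G_T/T,\qquad PG_T\le(1+1/T)G_T,\qquad\sum_{k<T}P^k\le3G_T.\tag{2}$$

**Lemma 4.** All entries of $3G_T$ are at most $g(T):=21(\sqrt T+T/n)$.

*Proof.* Let $f=G_Te_v$. By the maximum principle, $f$ is largest at $v$. Also $\langle f,Lf\rangle\le f(v)$, and $S=\{f>f(v)/2\}$ has size at most $2T/f(v)$.

If $S=V$, then $f(v)\le2T/n$. If $d\ge2|S|$, then $1\ge Lf(v)\ge f(v)/4$.

Otherwise, take a shortest path $v_0,\dots,v_k$ from $v$ to $V\setminus S$. The vertices $v_0,v_3,\dots$ of index at most $k-2$ have disjoint neighbourhoods inside $S$, so $dk\le3|S|+d\le5|S|$. Cauchy–Schwarz along the path gives $\langle f,Lf\rangle\ge f(v)^2/(4dk)$. Hence $f(v)\le20|S|\le40T/f(v)$. ∎

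**Lemma 5 (routes and clocks).**

(a) Run ordinary processes $X,X'$ from $x$ and $x+e_u$ with the same instructions. Then $X'_t=X_t+e_{Z_t}$, and the extra ball $Z$ moves exactly when $X_t(Z_t)=0$. Its route is an initial segment of a simple random walk independent of $X$.

(b) Consider a delayed process that withholds service in $\Lambda$ rounds, where $\Lambda$ may be random. Let $\tilde N$ count its departures. It can be coupled with the ordinary process from the same start so that $0\le N_t-\tilde N_t\le\Lambda$.

(c) The function $F(x)=\mathbb E_xN_t(v)$ satisfies $F(x+e_u)\le1+\sum_wP(u,w)F(x+e_w)$.

*Proof.* (a) The first assertion follows by induction on $t$. The extra ball uses only instructions that $X$ ignores. Given the trajectory of $X$, these are still independent and uniform.

(b) At each vertex, list the instructions that the delayed process uses, in order, and extend the list with fresh ones. By deferred decisions, these stacks have independent uniform entries. Let the ordinary process read the same stacks. Then $N_{t+1}=\Theta(N_t)$ for the monotone map
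$$\Theta(N)(v)=\min\big\{N(v)+1,\ X_0(v)+\#\{(u,k):k\le N(u),\ \text{entry $k$ of stack $u$ is }v\}\big\}.$$
We have $\tilde N_t\le\tilde N_{t+1}\le\Theta(\tilde N_t)$, with equality on the right when no service is withheld. Induction gives $N_{(t-\Lambda)_+}\le\tilde N_t\le N_t$.

(c) Start from $x+e_u$. Then $\Theta^t(0)\le\Theta^t(e_u)$, and $\Theta^t(e_u)-e_u$ counts the departures of the process started after one ball has been moved from $u$. ∎

By (a), the process is monotone in its initial configuration.

**Equilibria.** Rank $n^2$ balls, and let each vertex serve its first-ranked ball. For every $m\le n^2$, the first $m$ balls form an ordinary process. Fix a stationary law of the ranked chain, chosen rotation invariant if the graph is a cycle. Let $\pi_m$ be the induced law of the loads of the first $m$ balls, and let $\rho_m$ be its mean vector. By (1), $L\,\mathbb E_{\pi_m}\eta_0=0$. Hence
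$$\varphi_m:=\pi_m(X(v)>0)$$
does not depend on $v$. All configurations below have at most $n^2$ balls.

**Lemma 6.** Put $\delta=4^{-2r-5}$.

(a) $\varphi_0=0$, $\ 0\le\varphi_{m+1}-\varphi_m\le1/n$, and $\rho_m\le\rho_{m+1}$.

(b) $1-\varphi_m\le n/m$.

(c) If $\varphi_m\ge1-4\delta$, then $\rho_m\ge r+2$.

(d) If $x$ has $m$ balls, then $|\mathbb E_xN_t(v)-\varphi_mt|\le n^5$. Each of $\pm(\mathbb E_xX_t-\rho_m)$ equals $L\psi$ for some $0\le\psi\le n^5$.

*Proof.* (a) Adding a ball increases the number of occupied vertices by $0$ or $1$.

(b) Let $L^+$ be the pseudoinverse of $L$. By (1), the expected one-round change of $\langle X,L^+X\rangle$ is at most
$$-2m(1-|\eta|/n)+\langle\eta,L\eta\rangle+\operatorname{tr}\big((I-P^2)L^+\big),$$
where $|\eta|$ is the number of occupied vertices. Each of the last two terms is at most $n$. In equilibrium the expected change is zero.

(c) In each round, with probability $(1-1/d)^d\ge1/4$, no instruction points to $v$. Hence $\pi_m(X(v)\le k)\le4^k(1-\varphi_m)$. Take $k=2r+3$.

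(d) Expected hitting times of simple random walk are at most $n^3$. Lemma 5(c) and optional stopping therefore give $F(x+e_u)\le F(x+e_z)+n^3$ for all $u,z$. Move the balls one at a time to a configuration drawn from $\pi_m$. This proves the first claim.

For the second, $e_u-e_z=L\psi$, where $\psi(w)\le n^3$ is the expected number of visits to $w$ by a walk from $u$ before it hits $z$. The difference of two nonnegative vectors of mass $m$ is a nonnegative combination of such vectors, with total weight $m$. ∎

## 3. Concentration of departures

**Proposition 7.** Fix any initial configuration. Let $t\le T$, $g=g(T)$ and $|\lambda|\le1/(8g)$. The ordinary process satisfies
$$\log\mathbb E\,e^{\lambda(N_t(v)-\mathbb EN_t(v))}\le4\lambda^2gt.$$

*Proof.* Put $F_s(x)=\mathbb E_xe^{\lambda N_{t-s}(v)}$. Let $\mathbb Q$ be the law with density proportional to $e^{\lambda N_t(v)}$. Under $\mathbb Q$, given $\mathcal F_s$, the instructions of round $s$ have density
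$$e^{\lambda\eta_s(v)}F_{s+1}(X_{s+1})/F_s(X_s).\tag{3}$$
Label the balls and fix a service order. To a ball at $u$ at time $s$, attach the ratio
$$R=F_s(X_s-e_u)/F_s(X_s).$$
Write $R'$ for the same ball's ratio at time $s+1$. At time $t$, every ratio equals $1$. In Steps 2 and 3, all expectations are conditional on $X_s=x$.

*Step 1: the ratios are close to $1$.* Let $\nu$ count the visits to $v$ by a simple random walk at times $0,\dots,T-1$. From any start, $\mathbb E\binom{\nu}{j}\le g^j$. Thus
$$\mathbb Ee^{|\lambda|\nu}\le\sum_{j\ge0}\big((e^{|\lambda|}-1)g\big)^j\le1+4|\lambda|g.$$
By Lemma 5(a), an extra ball adds between $0$ and $\nu$ departures from $v$, with $\nu$ independent of the process without it. So $|R-1|\le4|\lambda|g$. Moreover, $R\le1$ if $\lambda>0$, and $R\ge1$ if $\lambda<0$.

*Step 2: their drift.* Let $\iota=1$ if the ball leaves $v$ in round $s$, and $\iota=0$ otherwise. If $W$ is the ball's next position, then (3) gives
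$$\mathbb E_{\mathbb Q}R'=e^{\lambda\eta_s(v)}\,\mathbb EF_{s+1}(X_{s+1}-e_W)/F_s(x).$$
The configuration $X_{s+1}-e_W$ arises from $x-e_u$ by one round with $\eta_s(v)-\iota$ departures from $v$. That round is ordinary unless the ball is served and $x(u)\ge2$. In that case it withholds service at $u$. By Lemma 5(b), withholding service can only reduce the total number of departures. Therefore
$$\mathbb E_{\mathbb Q}R'\le e^{\lambda\iota}R\quad(\lambda>0),\qquad\mathbb E_{\mathbb Q}R'\ge e^{\lambda\iota}R\quad(\lambda<0).$$
Let $\chi(z)=z-1-\log z$. This function is convex, decreases on $(0,1]$, increases on $[1,\infty)$, and has $\frac{d}{dy}\chi(e^y)=e^y-1$. With Step 1 we obtain, for either sign of $\lambda$,
$$\chi(\mathbb E_{\mathbb Q}R')\ge\chi(R)-4\lambda^2g\,\iota.\tag{4}$$

*Step 3: entropy.* Take a ball served at $u$, and condition also on all other instructions of the round. Then $X_{s+1}=y+e_W$ with $y$ fixed, and $R'=F_{s+1}(y)/F_{s+1}(y+e_W)$. By (3), the conditional $\mathbb Q$-law $\mu$ of $W$ has density $(\mathbb E_\mu R')/R'$ with respect to $P(u,\cdot)$. Jensen's inequality bounds the mean relative entropy:
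$$\mathbb E_{\mathbb Q}\,\mathrm{KL}(\mu\,\|\,P(u,\cdot))\le\log\mathbb E_{\mathbb Q}R'-\mathbb E_{\mathbb Q}\log R'=\mathbb E_{\mathbb Q}\chi(R')-\chi(\mathbb E_{\mathbb Q}R').$$
The last expression is also nonnegative for unserved balls.

Han's inequality [5, Ch. 4] states that relative entropy with respect to a product measure is at most the sum, over coordinates, of the mean relative entropy of that coordinate given the others. By (4), round $s$ therefore contributes at most
$$\sum_{\text{balls}}\big(\mathbb E_{\mathbb Q}\chi(R')-\chi(R)\big)+4\lambda^2g$$
to $\mathrm{KL}(\mathbb Q\|\mathbb P)$. Here we used that at most one ball leaves $v$ in a round. The sums telescope over $s$. Since $\chi\ge0=\chi(1)$, we get $\mathrm{KL}(\mathbb Q\|\mathbb P)\le4\lambda^2gt$.

Finally, let $c(\lambda)=\log\mathbb Ee^{\lambda N_t(v)}$. The entropy equals $\lambda c'(\lambda)-c(\lambda)$, so $(c(\lambda)/\lambda)'\le4gt$. Integrate between $0$ and $\lambda$. ∎

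**Lemma 8.** Let $S,t\le T$, $g=g(T)$ and $|\lambda|\le1/g$. Every ordinary or delayed process satisfies $\log\mathbb Ee^{\lambda(G_SM_t)(v)}\le2\lambda^2gt$.

*Proof.* Let $f=G_Se_v$. Given the past, one round adds independent centred terms bounded by $g$. Their variances sum to at most $\langle f,(I-P^2)f\rangle\le2\langle f,Lf\rangle\le2g$. Apply $e^z\le1+z+z^2$ for $|z|\le1$. ∎

## 4. Following a discrepancy

A *signed process* $D_t\in\mathbb Z^V$ evolves by
$$D_{t+1}=D_t+\sum_u\zeta_t(u)(e_{\omega_t(u)}-e_u).$$
Here $\zeta_t(u)\in\{0,\operatorname{sign}D_t(u)\}$ is chosen before $\omega_t$ is revealed. As in (1),
$$D_t=D_0-LO_t+M^D_t,\qquad O_t=\sum_{s<t}\zeta_s,$$
with $M^D$ a martingale.

Represent $U_t=(-D_t)_+$ by labelled *negative particles*. When $\zeta_t(u)=-1$, the particle at $u$ with the smallest label moves to $\omega_t(u)$. After all moves, each vertex $w$ holds at least $U_{t+1}(w)$ particles, and we remove the surplus by a fixed rule. No particle is ever created, and each follows a random walk route until its removal.

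**Lemma 9.**

(a) Let $G=G_T$ and $h\in\mathbb R^V$. Let $Z_t$ be the position of a negative particle, defined up to and including its removal time. Put
$$\Phi_t=O_t+h-GM^D_t,\qquad\Psi_t=\Phi_t(Z_t)-G(Z_t,Z_t).$$
Condition on the past and on $\zeta_t$, with the particle alive at $z$. If it stays, the mean of $\Psi_{t+1}-\Psi_t$ is $\zeta_t(z)\le0$. If it moves, the mean is at most
$$(P\zeta_t)(z)-(D_0+Lh+GM^D_t/T)(z).$$

(b) Let $t_1\le t\le S$ and $\xi=\max_v(G_S\,\mathbb EU_{t_1})(v)$. The expected number of departures of negative particles from any given vertex during $[t_1,S)$ is at most $3\xi$. Also, $\mathbb EU_t\le L\psi+3\xi/S$ for some $0\le\psi\le3\xi$.

*Proof.* (a) The first case is immediate. For the second, (2) gives
$$L\Phi_t=D_0+Lh+GM^D_t/T-D_t.\tag{5}$$
Let $W=\omega_t(z)$. The other instructions are independent of $W$ and contribute zero in mean. The particle's own instruction contributes $G(W,W)-(GP)(W,z)$ to $\Phi_{t+1}(W)$. So the mean increment of $\Psi$ is
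$$-L\Phi_t(z)+(P\zeta_t)(z)+\big((I-P^2)G\big)(z,z).$$
The last term is at most $1$, since $(I-P^2)G=(I+P)(I-G/T)$ and $P(z,z)=0$. Now use (5) and $D_t(z)\le-1$.

(b) The first claim follows from the last inequality in (2). For the second, take $\psi=G_S\,\mathbb EU_t$. By the middle inequality in (2), $\psi\le(1+1/S)^S\xi\le3\xi$. Now apply the identity in (2). ∎

## 5. Descent through time scales

### Parameters

Let $q=2^{500}$ and $\gamma=1/(100q)$. We choose a small constant $\varepsilon_0\le\delta/20$, then a large constant $C_0$, and then take $n$ large. Put
$$T_i=q^iT_0,\quad T_i^*=4qT_i,\quad\varepsilon_i=32^{-i}\varepsilon_0,\quad b_i=\lfloor T_i/k_i\rfloor,\quad\sigma_i=\varepsilon_ib_i/10.$$
There are two choices of $T_0$ and $k_i$:

| Scheme | $T_0$ | $k_i$ |
|---|---|---|
| General (Theorems 1 and 3) | $\lceil C_0\ell^6\rceil$ | $\lceil50\log_2n\rceil$ |
| Cycle (Theorem 2) | $\lceil C_0\ell^2\rceil$ | $\lceil1/\varepsilon_i\rceil$ |

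Let $J$ be the least index with $T_J\ge n^6$. Note that $\varepsilon_i=\varepsilon_0(T_0/T_i)^{1/100}$. For $i\le J$ we have $\varepsilon_i\ge n^{-0.07}$ and $T_i^*\le n^7$. Also $\sigma_{i-1}\ge\sigma_i/q$ and $\sigma_J\ge2n^5$.

Define
$$\Delta_i=C_1T_i\sqrt{\ell\,(T_i^{-1/2}+1/n)},$$
where $C_1$ is large in terms of $K$. Apply Proposition 7 and Lemma 8 with $|\lambda|=\sqrt{\ell/(T_i^*g(T_i^*))}$, which is admissible for large $C_0$. By Jensen's inequality, Proposition 7 also holds for conditional expectations of $N_t(v)$. A union bound shows that from any fixed start, with probability at least $1-n^{-K-1}$,
$$\big|\mathbb E[N_t\mid\mathcal F_s]-\mathbb EN_t\big|\le\Delta_i,\qquad|G_{T_i}M_t|\le\Delta_i\qquad(s\le t\le T_i^*).\tag{6}$$
The second bound also holds for delayed processes.

In both schemes $\Delta_i/\sigma_i\le C\,C_0^{-1/4}+o(1)$, uniformly in $i\le J$, with $C$ independent of $C_0$. Also $T_i/\sigma_i\le20k_i/\varepsilon_i$. We may therefore assume
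$$\max\{g(T_i),\ T_i/\sigma_i+3\}\le\Delta_i\le\gamma\sigma_i/2.\tag{7}$$
Put $\kappa_i=T_i/\sigma_i+3$ in the general scheme and $\kappa_i=\gamma\sigma_i$ in the cycle scheme. In both, $\kappa_i\le\gamma\sigma_i$. In the general scheme, $\kappa_0=O(\ell)$.

**Definition.** Write $f\preceq_if'$ if $f\le f'+L\psi+\varepsilon_i$ for some $0\le\psi\le\sigma_i$. Since $L$ annihilates constants, only the oscillation of $\psi$ matters.

A configuration $x$ is *$i$-below $m$* if, for all $0\le t\le t'\le T_i$,
$$\mathbb E_x[N_{t'}-N_t]\le(\varphi_m+\varepsilon_i)(t'-t)+\sigma_i,$$
and $\mathbb E_xX_t\preceq_i\rho_j$ whenever $\varphi_j\ge\varphi_m+\varepsilon_i$.

It is *$i$-above $m$* if, for the same times,
$$\mathbb E_x[N_{t'}-N_t]\ge(\varphi_m-\varepsilon_i)(t'-t)-\sigma_i,$$
and $\rho_j\preceq_i\mathbb E_xX_t$ whenever $\varphi_j\le\varphi_m-\varepsilon_i$.

The configuration need not have $m$ balls. When the level is fixed, we omit the subscript $i$.

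### Comparing two systems

**Proposition 10.** Let $x$ be $i$-below $m$ and $y$ be $i$-above $m'$, where $\varphi_{m'}\ge\varphi_m+10\varepsilon$. Let $X,Y$ be the ordinary processes from $x,y$. For $T\le t\le t'\le T^*$,
$$\mathbb E[N^X_{t'}-N^X_t]\le\mathbb E[N^Y_{t'}-N^Y_t]+\kappa,\qquad\mathbb EX_t\le\mathbb EY_t+L\psi+\varepsilon$$
for some $0\le\psi\le\kappa$ depending on $t$.

*Proof.* **The coupling.** Declare each of the first $T$ rounds a *pause*, independently with probability $1/\sigma$. Run a delayed process $\tilde Y$ from $y$ with the same instructions as $X$. In a pause it withholds service at the vertices where $X$ is empty. Otherwise it is ordinary. The pauses stop opposite discrepancies from avoiding each other by parity.

Let $\Lambda$ be the number of pauses, and couple $Y$ to $\tilde Y$ by Lemma 5(b). The difference $D=\tilde Y-X$ is a signed process with $\zeta=\eta^{\tilde Y}-\eta^X$.

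Put $\bar O_t=\mathbb EN^Y_t-\mathbb EN^X_t$. By Lemma 6(a), there is $j$ with $\varphi_m+\varepsilon\le\varphi_j\le\varphi_m+2\varepsilon$. Comparing both means with $\rho_j$, the hypotheses give, for $s\le t\le T$,
$$D_0-L\bar O_s+L\psi_s\ge-2\varepsilon,\qquad\bar O_t-\bar O_s\ge8\varepsilon(t-s)-2\sigma,\tag{8}$$
where $0\le\psi_s\le2\sigma$. By (6), (7) and a binomial tail bound for $\Lambda$, the event
$$\mathcal G=\big\{|O_t-\bar O_t|\le2\sigma\text{ and }|G_TM^D_t|\le\sigma\text{ for all }t\le T\big\}$$
has probability at least $1-n^{-K}$.

**Negative particles die quickly.** Fix a negative particle, with removal time $\tau$, and a block $[s,s+b]\subseteq[0,T]$. Put
$$p_s=\mathbb P(\tau>s),\qquad\theta=(\min\{\tau,s+b\}-s)_+.$$
Use Lemma 9(a) with $h=\psi_s-\bar O_s$. On $\mathcal G\cap\{\tau>s\}$, (7) and (8) give
$$\Psi_s\le5\sigma,\qquad\Psi_{s+\theta}\ge8\varepsilon\theta-6\sigma.\tag{9}$$

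If the particle moves in round $t$, let $\beta_t$ be the fraction of its neighbours $w$ with $X_t(w)=0<\tilde Y_t(w)$. Otherwise let $\beta_t=0$. This quantity does not depend on whether round $t$ is a pause. By Lemma 9(a) and (8), the drift of $\Psi$ is at most
$$\beta_t+2\varepsilon+\|G_TM_t^D\|_\infty/T,$$
which is at most $\beta_t+3\varepsilon$ on $\mathcal G$.

Suppose the round is a pause, the particle jumps to such a neighbour $w$, and no other instruction points to $w$. Then $X_{t+1}(w)=1\le\tilde Y_{t+1}(w)$, so the particle is removed. Since $(1-1/d)^{d-1}\ge1/3$, its conditional removal probability is at least $\beta_t/(3\sigma)$. Hence
$$\mathbb E\sum_{s\le t<s+\theta}\beta_t\le3\sigma p_s.$$

Off $\mathcal G$, both $|\Psi|$ and the summed drift bounds are at most $n^{16}$. Optional stopping and (9) therefore give
$$8\varepsilon\,\mathbb E\theta-11\sigma p_s\le3\varepsilon\,\mathbb E\theta+3\sigma p_s+n^{-80}.$$
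Since $\mathbb E\theta\ge b\,p_{s+b}$ and $\varepsilon b=10\sigma$, it follows that $p_{s+b}\le p_s/2+n^{-80}$. After $k$ blocks,
$$\mathbb P(\tau>T)\le p:=2^{-k}+n^{-50}.\tag{10}$$

**Survivors have little effect.** Put $\xi=\max_v(G_{T^*}\mathbb EU_T)(v)$. We claim that
$$T/\sigma+3\xi\le\kappa.\tag{11}$$
In the general scheme $p\le2n^{-50}$, so $\xi\le n^2pT^*\le1$. The same holds in the cycle scheme when $T>n^2$, because then $k\ge n^{1/100}$.

It remains to treat the cycle with $T\le n^2$. Solving the defining equation of $G_S$ gives, for real $S\ge1$,
$$G_S(u,v)=\frac1{\sinh\alpha}\sum_{z\in\mathbb Z}e^{-\alpha|u-v+zn|},\qquad\cosh\alpha=1+1/S.\tag{12}$$
Halving the value of $\alpha$ that belongs to $T^*$ gives a scale $S\in[4T^*,5T^*]$. Taking square roots termwise in (12) yields
$$\big(\sqrt T\,G_{T^*}(u,v)\big)^{1/2}\le CG_S(u,v).$$
Here and in the rest of this step, $C$ denotes an absolute constant. For a particle starting at $u$, Cauchy–Schwarz, Lemma 4 and (2) now give
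$$\mathbb E[G_{T^*}(Z_T,v);\tau>T]\le\big(3p\,g(T^*)\,G_{T^*}(u,v)\big)^{1/2}\le C\sqrt p\,G_S(u,v).$$

Since $\varphi_j\le1-\varepsilon$, rotation invariance and Lemma 6(b) give $\rho_j=j/n\le1/\varepsilon$. As $U_0\le x\preceq_i\rho_j$, we obtain $G_SU_0\le2S/\varepsilon+\sigma$. Hence $\xi\le C\sqrt p\,T/\varepsilon$. On the other hand, $\sigma\ge\varepsilon^2T/40$ and $p\le2^{-1/\varepsilon}+n^{-50}$. So $3\xi\le\gamma\sigma/2$ if $\varepsilon_0$ is small enough. With (7), this proves (11).

**Conclusion.** Every departure in $X$ that is not matched in $\tilde Y$ is a move of a negative particle. Also $X_t\le\tilde Y_t+U_t$. Finally,
$$\mathbb E\tilde Y_t=\mathbb EY_t+L\,\mathbb E[N^Y_t-N^{\tilde Y}_t],\qquad0\le\mathbb E[N^Y_t-N^{\tilde Y}_t]\le\mathbb E\Lambda=T/\sigma.$$
Both assertions follow from Lemma 9(b) and (11). ∎

### The induction

**Proposition 11.** The following hold for $0\le i\le J$ and every $m$.

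(a) With probability at least $1-2(J-i)n^{-K}$, a sample from $\pi_m$ is both $i$-below and $i$-above $m$.

(b) If $x$ is $i$-below $m$ and $T_i\le t\le t'\le T_i^*$, then
$$\mathbb E_x[N_{t'}-N_t]\le(\varphi_m+11\varepsilon_i)(t'-t)+\kappa_i+1.$$

(c) Let $i\ge1$ and $T_i\le t\le2qT_i$. If $x$ is $i$-below $m$, then $X_t$ is $(i-1)$-below $m$ with probability at least $1-n^{-K}$. The same holds for "above".

*Proof.* By Lemma 6(d), every configuration with $m$ balls is $J$-below and $J$-above $m$. This gives (a) at level $J$. By stationarity, (a) and (c) at level $i$ imply (a) at level $i-1$. It remains to deduce (b) and (c) from (a) at the same level.

Let $x$ be $i$-below $m$, and let $m'$ be the least index with $\varphi_{m'}\ge\varphi_m+10\varepsilon$. If there is none, then $\varphi_m+11\varepsilon>1$ by Lemma 6(b), and both claims are trivial. Otherwise $\varphi_{m'}\le\varphi_m+11\varepsilon$.

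Average Proposition 10 over $y\sim\pi_{m'}$. For the exceptional $y$ in (a), use the trivial bounds $X_t\le n^2$ and $N_t\le n^7$. This proves (b). It also gives
$$\mathbb E_xX_t\le\rho_{m'}+L\psi+2\varepsilon,\qquad0\le\psi\le\kappa\qquad(T\le t\le T^*).\tag{13}$$

Now fix $t$ as in (c). For $s\le T_{i-1}$, put $\hat N_s=\mathbb E[N_{t+s}\mid\mathcal F_t]$. The Markov property, (1) and (2) give
$$\mathbb E_{X_t}[N_{s'}-N_s]=\hat N_{s'}-\hat N_s,$$
$$\mathbb E_{X_t}X_s=\mathbb E_xX_{t+s}+L\big(\mathbb E_xN_{t+s}-\hat N_s+G_TM_t\big)+G_TM_t/T.$$
On the event (6), the first quantity obeys the bound in (b) with an additional error $2\Delta$. The second is at most $\rho_{m'}+L\psi'+3\varepsilon$, where $\psi'$ has oscillation at most $\kappa+4\Delta$.

We have $\kappa+4\Delta+1\le\sigma_{i-1}$ and $\varepsilon_{i-1}=32\varepsilon$. Moreover, $\rho_{m'}\le\rho_j$ whenever $\varphi_j\ge\varphi_m+32\varepsilon$. So $X_t$ is $(i-1)$-below $m$.

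For "above", take the largest $m'$ with $\varphi_{m'}\le\varphi_m-10\varepsilon$. If there is none, the claim is trivial. Otherwise apply Proposition 10 with a sample of $\pi_{m'}$ as the lower configuration and $x$ as the upper one. This gives the reverses of (b) and (13), with the signs of all error terms changed. Since (6) is two-sided, the rest of the argument is the same. ∎

## 6. The initial configuration

Fix $m_0$ with $1-3\delta\le\varphi_{m_0}\le1-2\delta$. By Lemma 6(c), $m_0>rn$. The *flat* configuration has $r$ balls at every vertex.

**Lemma 12.** There is $i_0\ge1$ such that the flat configuration is $i$-below $m_0$ for all $i_0\le i\le J$. In the cycle scheme, $i_0=O(1)$. In the general scheme, $T_{i_0}=O(\ell^{7.1})$ and $\sigma_{i_0+1}=O(\ell^6)$.

*Proof.* In the general scheme, put $i'=0$ and let $i_0$ be the least index with $\sigma_{i_0}\ge10T_0$. The stated orders follow from the definitions. In the cycle scheme, put $i'=\lfloor i/2\rfloor$ and let $i_0$ be a large constant. Primes denote parameters at level $i'$. In both schemes $T'\le\sigma_i/10$.

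Draw $y\sim\pi_{m_0}$. For the first $T'$ rounds, keep $Y$ frozen at $y$. During these rounds, run a delayed process $\tilde X$ from the flat configuration, serving exactly the vertices with $\tilde X(u)>y(u)$. Afterwards, run both processes ordinarily with common instructions. Then $D=Y-\tilde X$ is a signed process, and $\zeta=-\mathbf 1_{\{D<0\}}$ before time $T'$.

Suppose $y$ is $i'$-above $m_0$. Choose $j$ with $1-4\delta\le\varphi_j\le\varphi_{m_0}-\varepsilon_0$. Then $r+2\le\rho_j\preceq_{i'}y$. So there is $0\le h\le\sigma'$ with $D_0+Lh\ge1$. Use this $h$ and $G=G_{T'}$ in Lemma 9(a).

With probability at least $1-n^{-K}$, we have $|GM^D_t|\le\sigma'\le T'/2$ for all $t\le T'$. On this event, let $z$ minimize $\Phi_t$. Then $L\Phi_t(z)\le0$, so (5) gives $D_t(z)>0$. A vertex that has been served keeps $D\le0$ until time $T'$. Hence $z$ has never been served, and $O_t(z)=0$. It follows that $\Phi_t\ge-\sigma'$ everywhere. Since $O_t\le0$, we conclude that $|\Psi_t|\le2\sigma'$.

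On the same event, the drift of $\Psi$ is $-1$ when the particle stays and at most $-1/2$ when it moves. The block argument used for (10) now gives
$$\tfrac12\,b'p_{s+b'}\le4\sigma'p_s+n^{-80},$$
so $p_{s+b'}\le p_s/2+n^{-80}$. Average over $y$ using Proposition 11(a). Each negative particle survives to time $T'$ with probability at most $p=2^{-k'}+2n^{-50}$.

Let $\xi=\max_v(G_{T_i}\mathbb EU_{T'})(v)$, where the expectation includes $y$. In the general scheme, $\xi\le1$. On the cycle, rotation invariance gives $\mathbb EU_{T'}\le rp$, so $\xi\le rpT_i$. There $k'\ge32^{\lfloor i/2\rfloor}$ and $\sigma_i\ge\varepsilon_i^2T_i/40$. Thus $\xi\le\sigma_i/10$ in both schemes, once the constant $i_0$ for the cycle is large enough.

The process $Y$ is stationary from time $T'$ on. By Lemma 5(b), the departures of the ordinary process $X$ exceed those of $\tilde X$ by between $0$ and $T'$. At most $T'$ departures per vertex occur before time $T'$. So (1) and Lemma 9(b) give, for $0\le t\le t'\le T_i$,
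$$\mathbb E[N_{t'}-N_t]\le\varphi_{m_0}(t'-t)+2T'+3\xi,\qquad\mathbb EX_t\le\rho_{m_0}+L\psi+3\xi/T_i.$$
Here $\psi$ has oscillation at most $2T'+3\xi\le\sigma_i$, and $3\xi/T_i\le\varepsilon_i$. ∎

**Corollary 13.** Put $t_*=2T_{i_0}$ for the flat start, and $t_*=2T_J$ for an arbitrary start with at most $rn$ balls. For every $t\ge t_*$, the configuration $X_t$ is $0$-below $m_0$ with probability at least $1-Jn^{-K}$.

*Proof.* Every $t\in[2T_i,2qT_i]$ can be written as $t_i+T_{i-1}+\dots+T_1$ with $t_i\in[T_i,2qT_i]$. If the start is $i$-below $m_0$, apply Proposition 11(c) to these intervals in turn. With Lemma 12, this covers the flat start for $t_*\le t\le2T_J$.

For $t\ge2T_J$, begin at time $t-2T_J$. By Lemma 6(a,d), every configuration with at most $m_0$ balls is $J$-below $m_0$. ∎

## 7. Proofs of the theorems

By monotonicity, we may replace a start with $X_0\le r$ by the flat one. The arguments for times after $t_*$ depend on the start only through Corollary 13. They therefore also prove the self-stabilization statement.

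### Proof of Theorem 1

A *busy run of length $B$* is a set of $B$ consecutive times at which a given vertex is nonempty. Suppose the start is $i$-below $m_0$, and put $B=\lceil3\sigma_i/\delta\rceil\le T_i/2$. On the event (6), for $s+B\le T_i$,
$$N_{s+B}-N_s\le(1-\delta)B+\sigma_i+2\Delta_i<B.\tag{14}$$
So there is no busy run of length $B$ in $[0,T_i)$.

Let $a_s(v)$ count the instructions of round $s$ that point to $v$. For fixed $v$, these are independent $\mathrm{Bin}(d,1/d)$ variables. Suppose that $v$ is empty at some time in $[t-B,t)$, or that $t\le B$ and the start is flat. Then
$$X_t(v)\le r+1+\max_{(t-B)_+\le s\le t}\ \sum_{s\le j<t}(a_j(v)-1).$$
By Bernstein's inequality, with probability at least $1-n^{-K}$, the right side is
$$O(\sqrt{B\ell}+\ell)\quad\text{for every }v.\tag{15}$$

For $t\ge t_*+T_0$, apply Corollary 13 at time $t-T_0$ and then (14) at level $0$. Here $B=O(\sigma_0)=O(\ell^5)$, so the load is $O(\ell^3)$. For the flat start, $t_*+T_0\le\ell^8$.

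For the flat start and $t<t_*+T_0\le T_{i_0+1}$, apply (14) at level $i_0+1$. Here $B=O(\ell^6)$, so the load is $O(\ell^{7/2})$. ∎

### Proof of Theorem 2

Use the cycle scheme. By (12), $G_T(v,v)\ge\sqrt{T/3}$. Hence every configuration $x$ satisfies
$$x(v)\le\sqrt{3/T}\,(G_Tx)(v).\tag{16}$$

Choose $j$ with $\varphi_{m_0}+\varepsilon_0\le\varphi_j\le1-\delta$. Then $\rho_j=j/n\le1/\delta$. For $t\ge t_*$, Corollary 13 gives $X_t\preceq_0\rho_j$ with the required probability. In that case
$$G_{T_0}X_t\le2T_0/\delta+\sigma_0=O(T_0).$$
By (16), the load is $O(\sqrt{T_0})=O(\ell)$.

For the flat start and $t<t_*$, put $T=T_{i_0}=O(\ell^2)$. Equations (1), (2) and (6) give
$$G_TX_t\le rT+t+\Delta_{i_0}=O(T).$$
Apply (16) again. ∎

### Proof of Theorem 3

Use the general scheme and put $H=2T_0$. We halve the bound on busy runs repeatedly. The point is that a bound on busy runs forces an extra ball to make many moves, after which its route is unlikely to visit a given vertex.

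Fix $v$ and put $f_j=\sum_{j\le k<H}P^ke_v$. Since $2H\le\ell^7$,
$$\sum_{j\ge0}\|f_j\|_2^2\le\sum_{l<2H}(l+1)^2P^l(v,v)\le A.\tag{17}$$

Let $B$ be even with $C_2\ell\le B\le T_0$, where $C_2$ is a large constant, and let $t\ge t_*+H$. Put
$$F=N_t(v)-N_{t-B/2}(v).$$
If $X_{t-H}$ is $0$-below $m_0$, then Proposition 11(b) and $\kappa_0=O(\ell)$ give
$$\mathbb E[F\mid\mathcal F_{t-H}]\le B/2-\delta B/4.\tag{18}$$

Let $\mathcal E$ be the event that some vertex has a busy run of length $B$ within $[t-H,t)$. Starting from $\mathcal F_{t-H}$, reveal the instructions one at a time in chronological order. Let $\Pi$ be the running conditional probability of $\mathcal E$. By Doob's inequality,
$$\mathbb P(\Pi\text{ ever exceeds }1/H)\le H\,\mathbb P(\mathcal E).\tag{19}$$
The event in (19) does not depend on $v$.

Consider the increment of the Doob martingale of $F$ when $W=\omega_s(u)$ is revealed. It is zero if $u$ is empty at time $s$. Otherwise, let $X^-$ be the process in which this departing ball is deleted. Then $X^-\le X$, and $X^-$ does not depend on $W$. By Lemma 5(a), from time $s+1$ on, $X$ is $X^-$ plus an extra ball that starts at $W$ and has an independent route.

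Let $I(w)$ be the expected contribution of the extra ball to $F$, given the instructions already revealed and $W=w$. The martingale increment is $I(W)-(PI)(u)$, and $0\le I\le f_0\le\sqrt A$.

The conditional probability that $X^-$ has a busy run of length $B$ in $[s+1,t)$ is at most the value of $\Pi$ before $W$ is revealed. If it has no such run, the extra ball makes at least
$$j(s)=\max\big\{0,\lfloor(t-B/2-s-1)/B\rfloor\big\}$$
moves before time $t-B/2$. Since its route is independent of $X^-$,
$$I\le f_{j(s)}+\Pi f_0.$$

The matrix $P$ is doubly stochastic. So while $\Pi\le1/H$, the conditional variances in round $s$ sum to at most $2\|f_{j(s)}\|_2^2+2A/H^2$. Each value of $j(s)$ occurs in at most $2B$ rounds. By (17), the total conditional variance is at most $5AB$.

Freedman's inequality [10] states that a martingale with increments bounded by $c$ rises by $z$, while having total conditional variance at most $w$, with probability at most $\exp(-z^2/(2w+2cz))$. Apply it with $z=\delta B/4$. Combining (18), (19), Corollary 13 and a union bound over $v$, we obtain
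$$\mathbb P\big(\text{some vertex is nonempty throughout }[t-B/2,t)\big)\le H\,\mathbb P(\mathcal E)+Jn^{-K}+ne^{-c'B},\tag{20}$$
where $c'=c'(A,\delta)>0$. Take $C_2$ large enough that the last term is at most $n^{-K}$.

Let $B_0$ be the least power of two that is at least $3\sigma_0/\delta$, and put $B_j=2^{-j}B_0$. Let $p_j$ be the supremum, over $t\ge t_*+(j+1)H$, of the probability that some vertex is nonempty throughout $[t-B_j,t)$. By Corollary 13 and (14), $p_0\le(J+1)n^{-K}$. While $B_j\ge C_2\ell$, (20) gives
$$p_{j+1}\le H^2p_j+(J+1)n^{-K}.$$

After $j=O(\log\ell)$ steps we have $B_j<C_2\ell$. Since $H=O(\ell^6)$, we then have $p_j\le n^{-K+o(1)}$. For the flat start, $t_*+(j+1)H\le\ell^8$. Finally, (15) with $B=B_j$ bounds the load by $O(\ell)$. ∎
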